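\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\AZ}{\mathbf{A}_{\Z}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\End}{End}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{\textbf{A short proof of the Brauer--Manin obstruction for Markoff-type K3 surfaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
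Q.-D. Dao \cite{Dao23} found Wehler K3 surfaces of Markoff type whose affine parts have a Brauer--Manin obstruction to the integral Hasse principle. We give a short proof of his main theorem under weaker hypotheses. A single conic provides local points at all odd primes, and the Brauer classes are Clifford algebras of binary forms with constant discriminant. The proof needs no Picard group, residues, purity or Hasse--Weil bound. It also improves the lower bound for the number of Hasse failures.
\end{abstract}

\section{Introduction}

Let $\cU$ be an affine scheme of finite type over $\Z$, with generic fiber $U$. Put $\cU(\AZ)=\prod_{p\le\infty}\cU(\Z_p)$, where $\Z_\infty=\R$. The \emph{integral Hasse principle} fails for $\cU$ when $\cU(\AZ)$ is nonempty and $\cU(\Z)$ is empty. For a subgroup $A$ of $\Br U$, or of its quotient by the constant classes, global reciprocity shows that $\cU(\Z)$ lies in
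\[
\cU(\AZ)^A=\Big\{(P_p)\in\cU(\AZ):\ \sum_{p\le\infty}\inv_p\cA(P_p)=0\ \text{ for all }\cA\in A\Big\}.
\]
If this set is empty while $\cU(\AZ)$ is not, then $A$ gives an integral \textbf{Brauer--Manin obstruction} in the sense of Colliot-Th\'el\`ene and Xu \cite{CTX09}.

For the \textbf{Markoff surfaces} $x^2+y^2+z^2-xyz=m$, Ghosh and Sarnak \cite{GS22} obtained infinitely many Hasse failures from quadratic reciprocity. Loughran and Mitankin \cite{LM21} and Colliot-Th\'el\`ene, Wei and Xu \cite{CTWX20} explained these failures through the Brauer group. Tian and Wei \cite{TW26} recently treated the same equation with general diagonal coefficients.

The \textbf{Markoff-type K3 surfaces} of Fuchs, Litman, Silverman and Tran \cite{FLST22} are surfaces of degree $(2,2,2)$ in $(\PP^1)^3$ with the same symmetries as the Markoff equation. Dao found integral Brauer--Manin obstructions for three families of them in \cite{Dao23}, and for another in \cite{Dao25}. The main theorem of \cite{Dao23} is contained in the following statement.

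\begin{theorem}\label{main}
Let $\cU_k$ be the affine scheme over $\Z$ given by
\begin{equation}\label{F3}
F_3(x,y,z)=x^2+y^2+z^2+4(x^2y^2+y^2z^2+z^2x^2)-16x^2y^2z^2-k=0,
\end{equation}
and let $U_k$ be its generic fiber. Assume that:
\begin{enumerate}
\item $k=-\frac14(1+27\ell^2)$ for an integer $\ell\equiv\pm1\pmod 8$;
\item no prime divisor of $\ell$ is congruent to $13$ or $17$ modulo $24$.
\end{enumerate}
Then $\cA_1=(4x^2+1,-2(4k+1))$ and $\cA_2=(4y^2+1,-2(4k+1))$ belong to $\Br_1U_k$, and the subgroup $A\subset\Br_1U_k/\Br_0U_k$ that they generate satisfies
\[
\cU_k(\AZ)\neq\emptyset,\qquad \cU_k(\Z)\subset\cU_k(\AZ)^A=\emptyset.
\]
\end{theorem}

In \cite[Theorem 1.3]{Dao23}, every prime divisor of $\ell$ must be $\pm1$ modulo $24$, and there are further conditions on $\ell$ modulo $5$, $7$ and $37$.

The surfaces, the two classes, the identity \eqref{key} below and the evaluations at $2$ and $3$ are due to Dao. We replace the rest of his argument by two observations. First, the plane $x=\frac12$ cuts out a conic, which gives a nonsingular point modulo every odd prime, for every $k$. Second, \eqref{key} says that a certain binary quadratic form on $\cU_k$ has constant discriminant. Its Clifford algebra is therefore an Azumaya algebra wherever $6\ell$ is invertible. This constructs $\cA_1$ and, at the same time, shows that its invariants vanish at all primes not dividing $6\ell$.

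The weaker hypotheses improve the bound $M^{1/2}/\log M$ of \cite[Theorem 1.4]{Dao23}.

\begin{theorem}\label{count}
For the family \eqref{F3}, as $M\to+\infty$,
\[
\#\{k\in\Z:\ |k|\le M,\ \cU_k(\AZ)\ne\emptyset,\ \cU_k(\AZ)^{\Br}=\emptyset\}\gg\frac{M^{1/2}}{(\log M)^{1/4}}.
\]
\end{theorem}

Section 2 lists the standard facts that we use. Section 3 constructs the Brauer classes, and Section 4 proves the two theorems. Section 5 compares the proof with Dao's and applies the method to his other two families. No result of \cite{Dao23} is assumed.

\medskip
\textbf{Notation.} We write $\Br U=\mathrm H^2_{\text{\'et}}(U,\mathbb G_m)$. The subgroup $\Br_1U$ consists of the classes that vanish over $\overline\Q$, and $\Br_0U$ of those coming from $\Br\Q$. For units $a,d$ of a commutative ring containing $\frac12$, the symbol $(a,d)$ denotes the quaternion algebra with $i^2=a$, $j^2=d$, $ij=-ji$, and also its Brauer class.

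\section{Background}

Besides Hensel's lemma, we use the following facts; see \cite[Chapters I--III]{Ser73} and \cite[Chapter 3]{CTS21}.
\begin{enumerate}
\item[(a)] Every element of $\F_p$ is a sum of two squares, and every element of $1+8\Z_2$ is a square.
\item[(b)] Let $p$ be odd, $u\in\Z_p^\times$ and $t\in\Q_p^\times$. Then $\inv_p(u,t)=\frac12$ if $u$ is a nonsquare modulo $p$ and $v_p(t)$ is odd. Otherwise $\inv_p(u,t)=0$.
\item[(c)] $\Br\Z_p=0$ for every prime $p$.
\end{enumerate}

\section{The Brauer classes}

\subsection{Binary quadratic forms}

The following construction is classical (see \cite{Knu91}). We include its proof.

\begin{proposition}\label{clifford}
Let $R$ be a commutative ring and $a,b,c\in R$. Put $d=b^2-ac$ and suppose that $2d\in R^\times$. Then
\[
C=R\langle e,f\rangle/(e^2-a,\ f^2-c,\ ef+fe-2b)
\]
is an Azumaya algebra, isomorphic to $(a,d)$ over $R[1/a]$. It is split if $d$ is a square in $R$.
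\end{proposition}

\begin{proof}
Being the Clifford algebra of $aS^2+2bST+cT^2$, the algebra $C$ has basis $1,e,f,ef$. The element $j=ef-b=b-fe$ satisfies $j^2=d$ and $ej=-je=af-be$. Where $a$ is invertible, $1,e,j,ej$ is a basis, so $C=(a,d)$ there. Using the generators $f,e$ or $e+f,f$ instead replaces $a$ by $c$ or $a+2b+c$ and leaves $d$ unchanged. The ideal $(a,c,a+2b+c)$ contains the unit $2d$. Hence $C$ is Zariski locally a quaternion algebra, and so is Azumaya.

If $d=\delta^2$, then $\varepsilon=\frac12(1+j/\delta)$ is an idempotent, different from $0$ and $1$ in every fiber. Thus $C\varepsilon$ is projective of rank $2$, and $C\to\End_R(C\varepsilon)$ is an isomorphism because it is one on each fiber.
\end{proof}

\begin{corollary}\label{cor}
Let $a,b,c$ be regular functions on $\cU$ such that $b^2-ac$ is a nonzero integer $d$. Then $(a,d)$ extends from $\{a\neq0\}$ to a class in $\Br_1U$. This class vanishes on $\cU(\Z_p)$ for every prime $p\nmid 2d$, and for every $p\le\infty$ such that $d$ is a square in $\Q_p$.
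\end{corollary}

\begin{proof}
Take the algebra $C$ over $\Q[U]$. Its formation commutes with base change, so it splits over any extension of $\Q$ containing $\sqrt d$. If $p\nmid2d$, its value at a $\Z_p$-point comes from $\Br\Z_p=0$.
\end{proof}

\subsection{The classes on Markoff-type K3 surfaces}

Multiplying \eqref{F3} by $-8$ and regrouping gives
\begin{equation}\label{key}
(16xyz)^2-2(4x^2+1)(4y^2+1)(4z^2+1)=-2(4k+1).
\end{equation}
Corollary \ref{cor}, applied to
\[
a=4x^2+1,\qquad b=16xyz,\qquad c=2(4y^2+1)(4z^2+1),\qquad d=-2(4k+1),
\]
yields $\cA_1\in\Br_1U_k$. Exchanging $x$ and $y$ yields $\cA_2$.

\begin{remark}\label{unique}
The symbols in Theorem \ref{main} have no other extensions to $U_k$. Indeed, the Brauer group of a smooth variety injects into that of a dense open subset \cite[\S3.5]{CTS21}, and $U_k$ is smooth for every integer $k\ne0$. To check this, put $(u,v,w)=(4x^2,4y^2,4z^2)$. A singular point satisfies $u(1+v+w-vw)=0$ and the two symmetric equations. If $uvw\ne0$, these force $u=v=w=1\pm\sqrt2$ and $4k=5\pm4\sqrt2$. If, say, $w=0$, then $(1+u)(1+v)=4k+1\neq0$, so they force $u=v=0$ and $k=0$.
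\end{remark}

\section{The Brauer--Manin obstruction}

\subsection{Existence of local points}

\begin{proposition}\label{local}
If $k\equiv1\pmod4$, then $\cU_k(\AZ)\ne\emptyset$.
\end{proposition}

\begin{proof}
Let $p$ be an odd prime. By (a), the polynomial
\[
F_3(\tfrac12,y,z)=2(y^2+z^2)+\tfrac14-k
\]
has a zero $(y,z)\in\F_p^2$. If $(y,z)\ne(0,0)$, one of the partial derivatives $4y$, $4z$ is nonzero. At $(\frac12,0,0)$ we have $\partial F_3/\partial x=1$. In both cases the zero lifts to $\cU_k(\Z_p)$.

For the two remaining places, consider
\[
F_3(x,0,0)=x^2-k,\qquad F_3(x,2,0)=17x^2-(k-4),\qquad F_3(x,1,1)=6-k-7x^2.
\]
The first or the second has a root in $\Z_2$, since $k$ or $k-4$ is $1$ modulo $8$. The first or the third has a real root.
\end{proof}

\subsection{The integral Brauer--Manin obstruction}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\ell^2\equiv1\pmod{16}$, we have $k\equiv1\pmod4$, so $\cU_k(\AZ)\neq\emptyset$. The constant $d=-2(4k+1)$ equals $6(3\ell)^2$.

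Let $(P_p)\in\cU_k(\AZ)$. The coordinates of $P_2$ satisfy $x^2+y^2+z^2\equiv1\pmod4$, so $x$ or $y$ is even. The exchange of $x$ and $y$ swaps $\cA_1$ and $\cA_2$, so we may assume that $x$ is even at $P_2$. We now evaluate $\cA_1$ at each $P_p=(x,y,z)$. Its value is $(4x^2+1,6)$ whenever $4x^2+1\ne0$.

\smallskip
At $p=2$: the element $4x^2+1\in1+16\Z_2$ is a square, so the invariant is $0$.

At $p=3$: the factors $4x^2+1$, $4y^2+1$, $4z^2+1$ are units, as $-1$ is a nonsquare modulo $3$. Since $3\mid d$, equation \eqref{key} shows that $x$ is a unit. Hence $4x^2+1\equiv2\pmod3$, and the invariant is $\frac12$ by (b).

At $p\equiv3\pmod4$, $p>3$: both $4x^2+1$ and $6$ are units, so the invariant is $0$.

At $p\equiv1\pmod4$: either $p\nmid2d$, or $p\mid\ell$. In the latter case $p\equiv1,5\pmod{24}$, so $d$ is a square in $\Q_p$. The invariant is $0$ by Corollary \ref{cor}.

At $p=\infty$: the invariant is $0$ because $d>0$.

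\smallskip
The invariants add up to $\frac12$, so $(P_p)\notin\cU_k(\AZ)^A$.
\end{proof}

\begin{example}
The values $\ell=1,7,9$ give the Hasse failures $k=-7,-331,-547$. None of them satisfies the hypotheses of \cite[Theorem 1.3]{Dao23}.
\end{example}

\subsection{Counting the Hasse failures}

We use a theorem of Landau \cite{Lan09}. Fix $r\geq1$ invertible residue classes modulo $q$. Then the number of positive integers $m\le N$ whose prime factors all lie in these classes is asymptotic to a positive constant times $N/(\log N)^{1-r/\varphi(q)}$.

\begin{proof}[Proof of Theorem \ref{count}]
Take the six invertible classes modulo $24$ other than $13$ and $17$, and take $N=M^{1/2}/8$. For each integer $m$ counted by Landau's theorem, one of $\ell=m$ and $\ell=3m$ is $\pm1$ modulo $8$, and Theorem \ref{main} applies to it. The resulting values of $k$ are distinct and satisfy $|k|\le61m^2\le M$.
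\end{proof}

\section{Further remarks}

\subsection{Comparison with earlier work}

In \cite[Proposition 4.3]{Dao23}, local points come from the Hasse--Weil bound on the genus one curves $z=0$ and $z=1$. The small primes and the primes of bad reduction need separate treatment, which introduces conditions modulo $5$, $7$ and $37$. The curve $x=\frac12$ appears among the singular fibers listed in \cite[\S3.2]{Dao23}, but it is not used there to find local points.

The classes are shown to be unramified in \cite[\S3.3]{Dao23} by residues and purity, in the course of determining the whole algebraic Brauer group. Their invariants at the good primes are computed separately. Corollary \ref{cor} replaces both steps. We do not reprove Dao's determination of the Picard and algebraic Brauer groups, which Theorem \ref{main} does not need.

Geometrically, Corollary \ref{cor} pulls back a class from the affine quadric $b^2-ac=d$. Brauer classes on such quadrics are studied in \cite[\S5]{CTX09}, and the relation among their local invariants goes back to Gauss's genus characters of binary forms. The identity $(2z-xy)^2-(x^2-4)(y^2-4)=4(m-4)$, used for Markoff surfaces in \cite{GS22,CTWX20}, has the same shape as \eqref{key}.

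\subsection{The other two families}

The remaining families of \cite{Dao23} are
\begin{align*}
F_1&=x^2+y^2+z^2-4x^2y^2z^2-k=0,\\
F_2&=x^2+y^2+z^2-4(x^2y^2+y^2z^2+z^2x^2)+16x^2y^2z^2-k=0.
\end{align*}
These equations can be rewritten, respectively, as
\begin{align}
(x+2xy^2)^2-(4x^2y^2-1)(1+y^2+z^2)&=k+1,\label{key1}\\
1+(4x^2-1)(4y^2-1)(4z^2-1)&=4k,\label{key2}
\end{align}
so Corollary \ref{cor} applies to both. For integers $k\neq0,\pm1$ the affine surfaces are smooth, by a calculation like that of Remark \ref{unique}. We recover the obstructions of \cite[Theorems 4.4 and 4.5]{Dao23}, again with fewer hypotheses.

\begin{proposition}
Let $k=-(1+16\ell^2)$, where every prime divisor of $\ell$ is $1$ modulo $4$. Then $(4x^2y^2-1,k+1)$ gives an algebraic Brauer--Manin obstruction to the integral Hasse principle for $F_1=0$.
\end{proposition}

\begin{proof}
For odd $p$ take $z=0$. The equation $x^2+y^2=k$ is soluble in $\Z_p$, because either $k$ is a unit or $-1$ is a square. For $p=2,\infty$ take $y=z=1$ and $x^2=1+16\ell^2/3$.

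Apply Corollary \ref{cor} to \eqref{key1}, with $a=4x^2y^2-1$ and $d=-16\ell^2$. The invariant vanishes at every odd prime. It vanishes at $\infty$, since $az^2=x^2+y^2-k>0$. At $2$ it equals $\inv_2(a,-1)=\frac12$, since $a\equiv3\pmod4$.
\end{proof}

\begin{proposition}
Let $k=18\ell^2$ with $\ell$ odd. Then the group generated by $(4x^2-1,k)$ and $(4y^2-1,k)$ gives an algebraic Brauer--Manin obstruction to the integral Hasse principle for $F_2=0$.
\end{proposition}

\begin{proof}
For $p=2,\infty$ take $(y,z)=(1,2)$ and $x^2=(k+11)/45$. For $p\mid3\ell$ take $(y,z)=(3\ell,0)$ and $x^2=9\ell^2/(1-36\ell^2)$. For $p\nmid6\ell$ we need a nonsingular solution over $\F_p$ of
\[
(1-4x^2)(1-4y^2)(1-4z^2)=n,\qquad n=1-4k\neq1.
\]
If $n=0$, take $(\frac12,0,0)$. Otherwise every solution is nonsingular; suppose that there is none. The set $T$ of nonzero values of $1-4x^2$ contains $1$ and has $(p-1)/2$ elements. For each $t\in T$, the set $tT$ is disjoint from $nT^{-1}$, so it is the complement of $nT^{-1}$ in $\F_p^\times$. Thus $tT=T$, and $T$ is a nontrivial subgroup, whose elements must sum to $0$. But the squares of $\F_p$ sum to $0$ for $p\geq5$, so the elements of $T$ sum to $(p+1)/2\ne0$. This is a contradiction.

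Apply Corollary \ref{cor} to \eqref{key2}, with $a=4x^2-1$ and $d=2(6\ell)^2$. The invariant vanishes at $\infty$ and at $p\nmid6\ell$. It also vanishes at $p\mid3\ell$, by (b), since $a$ divides the unit $4k-1$. At $2$ we have $x^2+y^2+z^2\equiv2\pmod4$, so after exchanging $x$ and $y$ we may assume that $x$ is odd. Then $a\equiv3\pmod8$ and $\inv_2(a,2)=\frac12$.
\end{proof}

The analogue of Theorem \ref{count} therefore holds with the lower bound $M^{1/2}/(\log M)^{1/2}$ for $F_1$, by Landau's theorem, and with $M^{1/2}$ for $F_2$. In particular, \cite[Theorem 1.4]{Dao23} follows for all three families.

\begin{thebibliography}{CTWX20}

\bibitem[CTS21]{CTS21} J.-L. Colliot-Th\'el\`ene and A. N. Skorobogatov, \emph{The Brauer--Grothendieck group}, Springer, 2021.

\bibitem[CTWX20]{CTWX20} J.-L. Colliot-Th\'el\`ene, D. Wei and F. Xu, \emph{Brauer--Manin obstruction for Markoff surfaces}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{21} (2020), 1257--1313.

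\bibitem[CTX09]{CTX09} J.-L. Colliot-Th\'el\`ene and F. Xu, \emph{Brauer--Manin obstruction for integral points of homogeneous spaces and representation by integral quadratic forms}, Compos. Math. \textbf{145} (2009), 309--363.

\bibitem[Dao23]{Dao23} Q.-D. Dao, \emph{Brauer--Manin obstruction for Wehler K3 surfaces of Markoff type}, arXiv:2302.11515. Numbering refers to the version of February 2023.

\bibitem[Dao25]{Dao25} Q.-D. Dao, \emph{Rational and integral points on Markoff-type K3 surfaces}, arXiv:2504.10992.

\bibitem[FLST22]{FLST22} E. Fuchs, M. Litman, J. H. Silverman and A. Tran, \emph{Orbits on K3 surfaces of Markoff type}, arXiv:2201.12588.

\bibitem[GS22]{GS22} A. Ghosh and P. Sarnak, \emph{Integral points on Markoff type cubic surfaces}, Invent. Math. \textbf{229} (2022), 689--749.

\bibitem[Knu91]{Knu91} M.-A. Knus, \emph{Quadratic and Hermitian forms over rings}, Springer, 1991.

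\bibitem[Lan09]{Lan09} E. Landau, \emph{L\"osung des Lehmer'schen Problems}, Amer. J. Math. \textbf{31} (1909), 86--102.

\bibitem[LM21]{LM21} D. Loughran and V. Mitankin, \emph{Integral Hasse principle and strong approximation for Markoff surfaces}, Int. Math. Res. Not. (2021); arXiv:1807.10223.

\bibitem[Ser73]{Ser73} J.-P. Serre, \emph{A course in arithmetic}, Springer, 1973.

\bibitem[TW26]{TW26} Z. Tian and D. Wei, \emph{Brauer groups of generalised Markoff surfaces}, arXiv:2611.07454.

\end{thebibliography}

\end{document}
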